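# Sharp growth in the number of components for the local $Tb$ theorem and the Kato square root estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known proofs of the local $Tb$ theorem for square functions of $\mathbb C^m$-valued functions give a constant exponential in $m$. We prove a polynomial bound, under weaker hypotheses than those of Grau de la Herrán and Hofmann. For $L^2$ test functions of normalized size $B$, the best constant is $m^{\frac1\pi\arccos(1/B)+o(1)}$. As an application, the best constant in Kato's square root estimate for systems of $N$ equations with coefficients of angle $\omega$ is $N^{\omega/\pi+o(1)}$.

## 1. Introduction

### 1.1. Setting

The letters $Q,R$ denote dyadic cubes in $\mathbb R^n$. We write $\langle f\rangle_Q$ for the average of $f$ on $Q$, $\|f\|_{p,Q}=\langle|f|^p\rangle_Q^{1/p}$, and $U_R=R\times(\ell(R)/2,\ell(R)]$. The Hardy–Littlewood maximal operator is $M$. Fix a real radial $\psi\in C_c^\infty(B(0,1/2))$ of mean zero such that the operators $\Delta_sf=s^{-n}\psi(\cdot/s)*f$ satisfy $\int_0^\infty\Delta_s^2\,ds/s=I$.

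Let $\mathcal K$ be a separable Hilbert space, and let $\Theta_t:L^2(\mathbb R^n;\mathbb C^m)\to L^2(\mathbb R^n;\mathcal K)$, $t>0$, be a strongly measurable family of linear operators. Let $H\subset L^2(\mathbb R^n;\mathbb C^m)$ be a closed subspace invariant under all $\Delta_s$. We assume that, for some $1\le r\le2$ and $0<\beta\le1$,

$$\|\Theta_tf\|_{2,R}\le\sum_{j\ge0}2^{-j\beta}\|f\|_{r,2^jR}\qquad(\ell(R)/2<t\le\ell(R)),\tag{H1}$$

$$\|\Theta_t\Delta_sh\|_2\le(s/t)^\beta\|h\|_2\qquad(s\le t,\ h\in H).\tag{H2}$$

By (H1), $\Theta_t$ extends to $L^p$ for $r\le p\le\infty$.

We say that $\Theta$ has *standard kernels* if $\Theta_tf(x)=\int\Psi_t(x,y)f(y)\,dy$, where $\|\Psi_t(x,y)\|\le t^\beta(t+|x-y|)^{-n-\beta}$, and where moving $x$ or $y$ by $|h|\le t/2$ changes $\Psi_t$ by at most $|h|^\beta(t+|x-y|)^{-n-\beta}$. Up to a constant factor, such a family satisfies (H1) and (H2) with $r=1$ and $H=L^2$.

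We want to bound
$$\|\Theta\|=\sup_{f\in H,\ \|f\|_2\le1}\Big(\iint_{\mathbb R^{n+1}_+}|\Theta_tf(x)|^2\,\frac{dx\,dt}{t}\Big)^{1/2}.$$
The local conical and vertical square functions are defined on $Q$ by
$$(\mathcal A_Qf)^2=\sum_{R\subset Q}\frac{1_R}{|R|}\iint_{U_R}|\Theta_tf|^2\frac{dy\,dt}t,\qquad (V_Qf)^2=\int_0^{\ell(Q)}|\Theta_tf|^2\frac{dt}t .$$
They have the same $L^2(Q)$ norm.

An exponent $p$ is *admissible* if $p=2$, or if $r<p<2$ and $H=L^2$. Fix $B\ge1$. A *test function* for a cube $Q$ and a unit vector $\xi\in\mathbb C^m$ is a function $b\in L^p(\mathbb R^n;\mathbb C^m)$, belonging to $H$ if $p=2$, such that
$$\langle b\rangle_Q=\xi,\qquad\|b\|_p\le B|Q|^{1/p}.$$

### 1.2. Previous results

For $m=1$ and standard kernels, Hofmann [H] proved the local $Tb$ theorem with $L^p$ testing for every $p>1$. Martikainen, Mourgoglou and Vuorinen [MMV] allow non-doubling measures, test measures and weak-type testing. For singular integrals, see the recent work of Merlo, Mourgoglou and Puliatti [MMP].

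For general $m$, the main theorems of Grau de la Herrán and Hofmann [GH, §§2–4] give $\|\Theta\|<\infty$ from accretive matrix-valued test functions $b_Q$ in three settings:

- standard kernels, with vertical $L^p$ testing;
- rough kernels satisfying an additional $L^q$ bound for some $q>2$, with conical $L^p$ testing, $p>r$;
- rough kernels and a subspace $H$, with $L^2$ testing.

Rosén [R] proved a matrix-weighted version for paraproducts.

These vector-valued proofs follow the solution of the Kato problem [AHLMT], as does its extension to systems [AHMT]. They cover a unit sphere by small caps and run a stopping time argument for each cap. The resulting constants are at least exponential in the number of components. I know of no earlier subexponential bound, either for these theorems or for Kato's estimate for systems on $\mathbb R^n$.

### 1.3. New results

Throughout, constants are independent of $m$, $N$ and $\mathcal K$.

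**Theorem A.** *Assume (H1) and (H2), and let $p$ be admissible.*

*(a) If every pair $(Q,\xi)$ has a test function with $\|\mathcal A_Qb\|_{p,Q}\le T$, then*
$$\|\Theta\|\le C(1+T)\,m^{\frac1{2(p-1)}},\qquad C=C(n,r,\beta,p,B).$$

*(b) Suppose only that every pair $(Q,\xi)$ has a test function with*
$$|\{x\in Q:\mathcal A_Qb(x)>T\}|\le\delta|Q|,\qquad\text{where }B\delta^{1-1/p}<1.$$
*Then $\|\Theta\|\le C(1+T)\,m^{1/(2(p_0-1))}$ for every $p_0\in(1,p)$ with $B\delta^{1/p_0-1/p}<1$. Here $C$ also depends on $\delta$ and $p_0$.*

*(c) If $\Theta$ has standard kernels, then (b) also holds with $V_Q$ in place of $\mathcal A_Q$.*

This gives all three theorems of [GH] with polynomial constants: take $b=b_Q\langle b_Q\rangle_Q^{-1}\xi$. (The invariance of $H$ is implicit in the orthogonality argument of [GH]. Their case $p>2$ reduces to $p=2$, since by (H1) replacing $b$ by $b1_{3Q}$ changes $\mathcal A_Qb$ by $O(B)$.) The $L^q$ hypothesis is not needed, and testing at a single level suffices.

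The threshold $1$ in (b) cannot be raised. Indeed, let $B\delta^{1-1/p}>1$, and let $\Theta_t$ be a smooth compactly supported approximate identity, so that $\|\Theta\|=\infty$. Take $b=\xi|Q|1_P/|P|$, where $P$ is the cube concentric with $Q$ of measure $B^{-p/(p-1)}|Q|<\delta|Q|$. Then $\mathcal A_Qb$ is uniformly bounded outside any fixed enlargement of $P$.

For $p=2$, part (a) gives $\sqrt m$. The next theorem finds the exact exponent for each $B$. Fix $n,r,\beta$, and let $\mathsf C(m,B)$ be the supremum of $\|\Theta\|$ under the hypotheses of Theorem A(a) with $p=2$ and $T=1$.

**Theorem B.** *Let $B>1$ and $\alpha(B)=\frac1\pi\arccos\frac1B$. For every $\varepsilon>0$ and all $m\geq1$,*
$$c\,m^{\alpha(B)}\le\mathsf C(m,B)\le C_\varepsilon\,m^{\alpha(B)+\varepsilon}.$$
*The examples giving the lower bound have $\mathcal K=\mathbb C$ and standard kernels. They also have matrix test functions as in [GH], with $\langle b_Q\rangle_Q=I$, $\|b_Q(x)\|_{\rm op}\le (B+3)1_Q(x)$ and $V_Qb_Q\le1$.*

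Since $\alpha(B)\to1/2$ as $B\to\infty$, no exponent below $1/2$ works for all $B$, even under the original hypotheses of [GH].

To state the application, let $\mathfrak A$ be a unital $C^*$-algebra and put
$$\mathfrak A_\kappa=\{X\in\mathfrak A:\operatorname{Re}X\ge\kappa^{-1},\ \|X\|\le\kappa\}.$$
We say that $X$ *has angle* $\omega$ if $\pm\operatorname{Im}X\le\tan\omega\,\operatorname{Re}X$. Take $\mathfrak A=L^\infty(\mathbb R^n;M_{nN}(\mathbb C))$. Let $\mathsf K(N)$ be the least constant such that
$$\big\|\sqrt{-\operatorname{div}A\nabla}\,u\big\|_2\le\mathsf K(N)\|\nabla u\|_2$$
for all $u\in H^1(\mathbb R^n;\mathbb C^N)$ and all $A\in\mathfrak A_\kappa$ of angle $\omega$.

**Theorem C.** *Fix $n\ge1$, $0<\omega<\pi/2$ and $\kappa\ge1/\cos\omega$. For every $\varepsilon>0$ and all $N\geq1$,*
$$c\,N^{\omega/\pi}\le\mathsf K(N)\le C_\varepsilon\,N^{\omega/\pi+\varepsilon}.$$

I do not know whether the exponent in Theorem A(a) is optimal for $p<2$, or whether $\varepsilon$ can be removed from Theorems B and C.

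The main new step is Proposition 2. The least cost of a test function with mean $\xi$ is a norm of $\xi$. A power of the dual norm forms a bounded submartingale on the dyadic tree, and its increments control the Carleson measure. This replaces the covering by caps.

## 2. Reduction to a paraproduct

This section is the usual Coifman–Meyer reduction. We include it to show that its constants do not depend on $m$.

Let $\Theta_Rf$ be the restriction of $(x,t)\mapsto\Theta_tf(x)$ to $U_R$, regarded as an element of $\mathcal K_R=L^2(U_R,\frac{dx\,dt}{|R|t};\mathcal K)$. Let $\gamma_R:\mathbb C^m\to\mathcal K_R$ be the restriction of $\Theta_R$ to constant functions. By (H1), $\|\gamma_R\|\lesssim1$. Put
$$(S_Qf)^2=\sum_{R\subset Q}|\gamma_R\langle f\rangle_R|^21_R,\qquad \Pi f=\big(|R|^{1/2}\gamma_R\langle f\rangle_R\big)_R\in\bigoplus_R\mathcal K_R,$$
$$E_Rf=\Theta_R(f-\langle f\rangle_R),\qquad(\mathcal Ef)^2=\sum_R|E_Rf|^21_R .$$
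Then $|\mathcal A_Qf-S_Qf|\le\mathcal Ef$ pointwise.

**Lemma 1.** *We have $\|\mathcal Ef\|_2\lesssim\|f\|_2$ for $f\in H$, and hence $\|\Theta\|\le\|\Pi\|+C$. If $p<2$ is admissible, then also $\|\mathcal Ef\|_p\lesssim\|f\|_p$ for $f\in L^p$.*

*Proof.* For $\ell\in2^{\mathbb Z}$ put $e_\ell(f)^2=\sum_{\ell(R)=\ell}|R||E_Rf|^2$. By (H1) and the inequalities of Minkowski and Jensen,
$$e_\ell(f)\lesssim\sum_{j\ge0}2^{-j\beta}\sup_{|y|\le C2^j\ell}\|f(\cdot+y)-f\|_2 .$$
Therefore
$$e_\ell(\Delta_sh)\lesssim\sum_{j\geq0}2^{-j\beta}\min(1,2^j\ell/s)\|h\|_2\lesssim(\ell/s)^{\beta/2}\|h\|_2.$$

Now let $s\le\ell/2$ and $\ell(R)=\ell$. The function $\Delta_s1_R$ is bounded and is supported within distance $s$ of $\partial R$. Hence $|\langle\Delta_sh\rangle_R|\lesssim(s/\ell)^{1/2}\|h\|_{2,3R}$. Together with (H2), this gives $e_\ell(\Delta_sh)\lesssim(s/\ell)^{\beta/2}\|h\|_2$ for $h\in H$.

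For $u>0$, consider the linear operator $\mathcal E_uf=(1_RE_R\Delta_{u\ell(R)}^2f)_R$. Since $\sum_\ell\|\Delta_{u\ell}f\|_2^2\lesssim\|f\|_2^2$, we obtain
$$\|\mathcal E_uf\|_2\lesssim\min(u,u^{-1})^{\beta/2}\|f\|_2\qquad(f\in H).$$
The first assertion follows from $\mathcal Ef\le\int_0^\infty|\mathcal E_uf|\,du/u$.

For the second, choose $r<p_1<p$. By (H1), $|E_Rg|\lesssim\inf_R(M|g|^r)^{1/r}$. The Fefferman–Stein inequality and the Hilbert-valued Littlewood–Paley inequality then bound $\mathcal E_u$ on $L^{p_1}$, uniformly in $u$ and $m$. Interpolation gives $\|\mathcal E_u\|_{L^p\to L^p}\lesssim\min(u,u^{-1})^c$ for some $c>0$. Integrate in $u$, and pass from $L^2\cap L^p$ to $L^p$ by Fatou's lemma. ∎

## 3. Proof of Theorem A

### 3.1. The Carleson estimate

In the next statement, the $\gamma_R$ are arbitrary linear maps from $\mathbb C^m$ to Hilbert spaces.

**Proposition 2.** *Let $1<p\le2$ and $T>0$. Suppose that for every $Q$ and every unit vector $\xi$ there is $b\in L^p(Q;\mathbb C^m)$ with*
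$$\langle b\rangle_Q=\xi,\qquad\|b\|_{p,Q}\le B,\qquad\|S_Qb\|_{p,Q}\le T.\tag{1}$$
*Then, for every $Q$,*
$$\sum_{R\subset Q}\|\gamma_R\|_{\rm HS}^2|R|\le C_p\,T^2(B^2m)^{1/(p-1)}|Q|.$$

*Proof.* Multiplying all $\gamma_R$ by $B/T$, we may assume $T=B$. Put $q=p/(p-1)\ge2$, and identify $\mathbb C^m$ with $\mathbb R^d$, $d=2m$. Let $\operatorname{Av}$ denote the average over the children $Q'$ of $Q$. Define two norms on $\mathbb R^d$:
$$\mu_Q(\xi)=\inf\Big\{\big\|(|f|^2+(S_Qf)^2)^{1/2}\big\|_{p,Q}:\ \langle f\rangle_Q=\xi\Big\},\tag{2}$$
$$\tilde\mu_Q(\xi)=\inf\Big\{\big(\operatorname{Av}\mu_{Q'}(\xi_{Q'})^p\big)^{1/p}:\ \operatorname{Av}\xi_{Q'}=\xi\Big\}.$$
Let $\nu_Q$ and $\tilde\nu_Q$ be their dual norms. By (1), $|\xi|\le\mu_Q(\xi)\le2B|\xi|$. This and $\ell^p$–$\ell^q$ duality give
$$(2B)^{-1}|\eta|\le\nu_Q(\eta)\le|\eta|,\qquad\tilde\nu_Q(\eta)^q=\operatorname{Av}\nu_{Q'}(\eta)^q.\tag{3}$$
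We omit the subscript $Q$ in Steps 1–3.

*Step 1: the increment.* Let $\langle f\rangle_Q=\xi$. On each child $Q'$ we have $(S_Qf)^2=|\gamma\xi|^2+(S_{Q'}f)^2$. The reverse Minkowski inequality for nonnegative functions in $L^{p/2}$ therefore gives
$$\mu(\xi)^2\ge|\gamma\xi|^2+\tilde\mu(\xi)^2 .$$
The norm $\nu$ is differentiable at almost every $\eta$. At such a point, $\xi=\nabla\nu(\eta)$ satisfies $\mu(\xi)=1$ and $\xi\cdot\eta=\nu(\eta)$. Hence
$$\nu(\eta)\le\tilde\nu(\eta)\tilde\mu(\xi)\le\tilde\nu(\eta)(1-|\gamma\xi|^2)^{1/2}.$$
Since $q\ge2$, it follows that
$$\tilde\nu^q-\nu^q\ge\nu^q\,|\gamma\nabla\nu|^2\quad\text{a.e. on }\mathbb R^d.\tag{4}$$

*Step 2: Clarkson's inequality.* In a Hilbert space, $|x+y|^p+|x-y|^p\le2|x|^p+2|y|^p$. The integrand in (2) is the Hilbert norm of a linear function of $f$. Integrating and taking infima, we get
$$\mu(\xi+\zeta)^p+\mu(\xi-\zeta)^p\le2\mu(\xi)^p+2\mu(\zeta)^p.$$
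Apply this and Hölder's inequality to the identity
$$2(\eta\cdot\xi+v\cdot\zeta)=(\eta+v)\cdot(\xi+\zeta)+(\eta-v)\cdot(\xi-\zeta).$$
Taking the supremum over $\mu(\xi)^p+\mu(\zeta)^p\le1$ gives
$$\nu(\eta+v)^q+\nu(\eta-v)^q\ge2\nu(\eta)^q+2\nu(v)^q.\tag{5}$$

*Step 3: Gaussian averaging.* Let $g$ be a standard Gaussian vector in $\mathbb R^d$, and let $|v|=1$. For $\eta\perp v$, (5) and (3) give
$$\int_{-1}^1|\partial_v(\nu^q)(\eta+tv)|\,dt\ge2(2B)^{-q}.$$
The one-dimensional Gaussian density is bounded below on $[-1,1]$, so $\mathbb E|\partial_v(\nu^q)(g)|\gtrsim_qB^{-q}$. By Cauchy–Schwarz and the bound $\mathbb E|g|^k\lesssim_kd^{k/2}$,
$$B^{-2q}\lesssim_q\mathbb E\big[\nu^{q-2}(g)\big]\,\mathbb E\big[\nu^q|\partial_v\nu|^2(g)\big]\lesssim_qd^{q/2-1}\,\mathbb E\big[\nu^q|\partial_v\nu|^2(g)\big].$$
Apply this to an orthonormal basis diagonalizing the real quadratic form $|\gamma\xi|^2$, whose trace is $2\|\gamma\|_{\rm HS}^2$. We obtain
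$$\|\gamma\|_{\rm HS}^2\lesssim_qB^{2q}d^{q/2-1}\,\mathbb E\big[\nu^q|\gamma\nabla\nu|^2(g)\big].\tag{6}$$

*Step 4: telescoping.* Put $\Phi_Q=\mathbb E\,\nu_Q(g)^q$, so that $0\le\Phi_Q\lesssim_qd^{q/2}$. By (3), (4) and (6),
$$\|\gamma_Q\|_{\rm HS}^2|Q|\lesssim_qB^{2q}d^{q/2-1}\Big(\sum_{Q'}\Phi_{Q'}|Q'|-\Phi_Q|Q|\Big).$$
Summing over any finite number of generations below $Q$ gives the bound $C_qB^{2q}d^{q-1}|Q|$. Undo the normalization and use $q-1=1/(p-1)$. ∎

### 3.2. Part (a)

By Lemma 1, (1) holds with $T+CB$ in place of $T$. Proposition 2 and the scalar dyadic Carleson embedding theorem, applied to $|f|$, give $\|\Pi\|\lesssim(1+T)m^{1/(2(p-1))}$. Lemma 1 finishes the proof. ∎

### 3.3. Part (b)

Choose $\delta'>\delta$ with $\theta:=B(\delta')^{1/p_0-1/p}<1$. By Lemma 1 and Chebyshev's inequality, $|\{S_Qb>T'\}|\le\delta'|Q|$ with $T'=T+C$. Divide all $\gamma_R$ by $T'$. By monotone convergence, we may also replace all but finitely many of them by zero.

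Define $\mu_Q$ by (2) with exponent $p_0$, and let $\mu^*=\sup_{Q,\,|\xi|=1}\mu_Q(\xi)$. Constant functions show that $\mu^*<\infty$.

Let $b$ be the test function for $(Q,\xi)$. Let $Q_i$ be the maximal cubes $R\subset Q$ with
$$\sum_{R\subset R'\subset Q}|\gamma_{R'}\langle b\rangle_{R'}|^2>1.$$
Their union $\Omega$ has measure at most $\delta'|Q|$. Put $f=b$ on $Q\setminus\Omega$. On each $Q_i$, let $f$ be a near-minimizer for $\mu_{Q_i}(\langle b\rangle_{Q_i})$.

If $R\subset Q$ lies in no $Q_i$, then $\langle f\rangle_R=\langle b\rangle_R$. Such cubes contribute at most $1$ to $(S_Qf)^2$ at each point. By the inequalities of Minkowski, Jensen and Hölder,
$$\mu_Q(\xi)\le B+1+\mu^*\|b1_\Omega\|_{p_0,Q}\le B+1+\theta\mu^*.$$
Thus $\mu^*\le(B+1)/(1-\theta)$. So (1) holds with exponent $p_0$ and both constants equal to $2\mu^*$. We conclude as in part (a). ∎

### 3.4. Part (c)

Let $|\{x\in Q:V_Qb>T\}|\le\delta|Q|$, and fix $\delta'>\delta$. By part (b), it suffices to show that $|\{\mathcal A_Qb>C(1+T)\}|\le\delta'|Q|$.

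Choose $\lambda\lesssim1$ such that $|\{Mb>\lambda\}|\le\frac12(\delta'-\delta)|Q|$. For $R\subset Q$ put
$$z_R=1_R\int_{\ell(R)/2}^{\ell(R)}|\Theta_tb|^2\frac{dt}t.$$
Then $(V_Qb)^2=\sum z_R$ and $(\mathcal A_Qb)^2=\sum\langle z_R\rangle_R1_R$.

Fix $K\ge2T^2+1$. Let $\mathcal T$ consist of the cubes $R\subset Q$ that meet $\{Mb\le\lambda\}$ and satisfy $\sum_{R\subsetneq R'\subset Q}\langle z_{R'}\rangle_{R'}\le K$. Put
$$Z=\sum_{R\in\mathcal T}z_R,\qquad Y=\sum_{R\in\mathcal T}\langle z_R\rangle_R1_R .$$
For $R\in\mathcal T$, the kernel bounds give $z_R\lesssim1$. Hence $Y\lesssim K$.

The kernel bounds also show that $\sqrt{z_R}$ oscillates by $O(2^{-k\beta})$ on each dyadic cube $P\subset R$ of side $2^{-k}\ell(R)$. Therefore
$$\int_P|z_R-\langle z_R\rangle_P|^2\lesssim2^{-2k\beta}\int_Pz_R.$$
Let $d_kz_R$ be the sum of the martingale differences of $z_R$ over these cubes $P$. Then $\|d_kz_R\|_2^2\lesssim2^{-2k\beta}\int z_R$. For fixed $k$, the functions $d_kz_R$ are mutually orthogonal. Since $Z-Y=\sum_{k\ge0}\sum_{R\in\mathcal T}d_kz_R$, we get
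$$\|Z-Y\|_2^2\lesssim\int Y\lesssim K|Q|.$$

Suppose that $Mb(x)\le\lambda$, $V_Qb(x)\le T$ and $\mathcal A_Qb(x)^2>K$. Then $Y(x)>K$ and $Z(x)\le K/2$. The set of such $x$ therefore has measure $O(|Q|/K)$. Take $K=2T^2+C$ with $C$ large. ∎

## 4. Three Hilbert space lemmas

**Lemma 3.** *Let $\mathfrak A$ be a unital $C^*$-algebra and let $J\ge1$. Let $F$ be a holomorphic map from $\bigcup_\kappa\mathfrak A_\kappa$ to a Banach space. Suppose that, for every $\kappa$,*

- *$\|F(X)\|\le c(\kappa)J^{1/2}$ for all $X\in\mathfrak A_\kappa$;*
- *$\|F(X)\|\le c(\kappa)$ for all self-adjoint $X\in\mathfrak A_\kappa$.*

*If $X\in\mathfrak A_\kappa$ has angle $\omega\in(0,\pi/2)$ and $\varepsilon>0$, then $\|F(X)\|\le c(\kappa')J^{\omega/\pi+\varepsilon}$, where $\kappa'$ depends only on $\kappa,\omega,\varepsilon$.*

*Proof.* Put
$$\Phi=\arctan\big((\operatorname{Re}X)^{-1/2}(\operatorname{Im}X)(\operatorname{Re}X)^{-1/2}\big),\qquad Y=(\cos\Phi)^{-1/2}(\operatorname{Re}X)^{1/2}.$$
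Then $\|\Phi\|\le\omega$. The entire function $X(z)=Y^*e^{iz\Phi}Y$ satisfies $X(1)=X$ and is self-adjoint for $\operatorname{Re}z=0$.

Choose $1<a<\pi/(2\omega)$ with $1/(2a)<\omega/\pi+\varepsilon$. On the rectangle $0\le\operatorname{Re}z\le a$, $|\operatorname{Im}z|\le h$, we have
$$\operatorname{Re}e^{iz\Phi}\ge e^{-h\omega}\cos(a\omega),\qquad\|e^{iz\Phi}\|\le e^{h\omega}.$$
So $X(z)\in\mathfrak A_{\kappa'}$ there, with $\kappa'=\kappa'(\kappa,\omega,a,h)$.

Let $\theta_h$ be the harmonic measure at $z=1$ of the three sides other than the left one. Since $\log\|F(X(z))\|$ is subharmonic, $\|F(X)\|\le c(\kappa')J^{\theta_h/2}$. As $h\to\infty$, $\theta_h\to1/a$. Fix $h$ large. ∎

The next inequality is classical with some exponent below $1/2$ [GG]. Related quantitative results in Hilbert space appear in [N], [F] and [PG]. We need the exact exponent.

**Lemma 4.** *Let $0=G_0,G_1,\dots,G_J=I$ be operators on a finite-dimensional Hilbert space, with $G_iG_j=G_{\min(i,j)}$ and $\|G_j\|\le B$, where $B>1$. Then*
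$$\Big(\sum_{j=1}^J\|(G_j-G_{j-1})f\|^2\Big)^{1/2}\le C_{B,\varepsilon}\,J^{\alpha(B)+\varepsilon}\|f\|.$$

*Proof.* Put $\omega=\arccos(1/B)$. Let $p_j$ and $q_j$ be the orthogonal projections onto $\operatorname{ran}G_j$ and $\ker G_j$. For unit vectors $u\in\operatorname{ran}G_j$ and $v\in\ker G_j$,
$$1=\|G_j(u-\langle u,v\rangle v)\|\le B(1-|\langle u,v\rangle|^2)^{1/2}.$$
Thus $\|p_jq_j\|\le\sin\omega$. The increasing chains $(p_j)$ and $(I-q_j)$ have equal ranks. So there is a unitary $W$ with $q_j=W(I-p_j)W^*$ for all $j$.

Arveson's distance formula [A] says that the distance from $W$ to the space $\{Y:p_jY(I-p_j)=0\text{ for all }j\}$ equals $\max_j\|p_jW(I-p_j)\|$. This maximum is at most $\sin\omega$. Take a nearest $Y$ and put $X=YW^*$. Then
$$\|I-X\|\le\sin\omega,\qquad p_jXq_j=0\quad\text{for all }j.$$
In particular, $X$ has angle $\omega$ and lies in $\mathfrak A_{\kappa}$ for some $\kappa=\kappa(B)$, where $\mathfrak A$ is the algebra of all operators on the space.

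For $Z\in\mathfrak A_\kappa$, with any $\kappa$, define $G_j(Z)=(p_jZp_j)^{-1}p_jZ$. The inverse is taken on $\operatorname{ran}p_j$. Then $\|G_j(Z)\|\le\kappa^2$. Also $G_j(X)=G_j$, because $p_jX(I-G_j)=0$.

Let $\|f\|=1$ and $F(Z)=\big((G_j(Z)-G_{j-1}(Z))f\big)_{j=1}^J$. This map is holomorphic, and $\|F(Z)\|\le2\kappa^2J^{1/2}$. If $Z$ is self-adjoint, the $G_j(Z)$ are nested orthogonal projections for the inner product $\langle Z\cdot,\cdot\rangle$, so $\|F(Z)\|\le\kappa$. Apply Lemma 3. ∎

Both lower bounds come from Babenko's power weights [Ba], treated as by Helson and Szegő [HS]. Let $0<\alpha<1/2$ and $\omega=\pi\alpha$. Write $(1-z)^{-\alpha}=\sum_{k\geq0} a_kz^k$. Then $a_0=1$ and $a_k\approx(k+1)^{\alpha-1}$, so $a\in\ell^2$.

Let $\Gamma=\Gamma_N$ be the lower triangular $N\times N$ matrix with entries $a_{k-i}$, $i\le k$. Let $\pi_j$ be the projection onto the first $j$ coordinates, and let $\mathbf 1=(1,\dots,1)$.

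**Lemma 5.**

1. *$|\Gamma\mathbf 1|^2\ge c_\alpha N^{1+2\alpha}$ and $\|\Gamma^{-1}\|\le\sqrt2$.*
2. *The matrix $X=(\Gamma^*)^{-1}\Gamma$ has angle $\omega$, and $\operatorname{Re}X\ge\cos\omega$, $\|X\|\le1/\cos\omega$.*
3. *$|\Gamma^{-1}\pi_j\Gamma x|\le|\pi_jx|/\cos\omega$ for all $j$ and $x$.*

*Proof.* Identify $\mathbb C^N$ with the polynomials of degree less than $N$ in $L^2(\mathbb T)$. Then $\Gamma^{-1}$ and $\Gamma^{-2}$ are the compressions of multiplication by $(1-z)^\alpha$ and $(1-z)^{2\alpha}$. Together with $(\Gamma\mathbf 1)_k\approx k^\alpha$, this proves part 1.

Let $u=\Gamma x$ and $\rho=\|(1-z)^\alpha u\|_{L^2(\mathbb T)}$. Then $|x|\le\rho$ and $|Xx|\le\rho$. Moreover,
$$\langle Xx,x\rangle=\langle u,\Gamma^{-2}u\rangle=\int_{\mathbb T}|u|^2\,\overline{(1-z)^{2\alpha}} .$$
Since $|\arg(1-z)^{2\alpha}|\le\omega$, the matrix $X$ has angle $\omega$, and
$$\rho^2\cos\omega\le\operatorname{Re}\langle Xx,x\rangle\le\rho|x|.$$
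Hence $\rho\le|x|/\cos\omega$, and part 2 follows.

For part 3, note that $\pi_j\Gamma x=\Gamma_j\pi_jx$, and apply the bound on $\rho$ in dimension $j$. ∎

## 5. Proof of Theorem B

### 5.1. The upper bound

By Lemma 1 and scaling, it suffices to prove $\|\Pi\|\lesssim m^{\alpha(B)+\varepsilon}$ when (1) holds with $p=2$ and $T=1$.

We may assume that only finitely many $\gamma_R$ are nonzero. Treating maximal cubes separately, we may assume that all these $R$ lie in one cube $Q_0$. After averaging over a sufficiently fine dyadic grid, all functions on $Q_0$, including the test functions, lie in a fixed finite-dimensional space.

By (1), $\|\gamma_R\|\le1$. By Proposition 2, there is a positive integer $J\lesssim B^2m$ with
$$\sum_{R\subset Q}\|\gamma_R\|^2|R|\le\tfrac12J|Q|\quad\text{for all }Q.\tag{7}$$

*Layers.* Fix $Q$. For $R\subset Q$ put $\tau(R)=\sum_{R\subsetneq R'\subset Q}\|\gamma_{R'}\|^2$. For $1\le j\le J$, make the following definitions.

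- $\mathcal F_j$ is the family of maximal cubes $R\subset Q$ with $\tau(R)\ge j$.
- $P_j$ replaces a function on $Q$ by its average on each cube of $\mathcal F_j$, and leaves it unchanged elsewhere.
- $\Pi_j$ is the part of $\Pi$ indexed by the cubes $R\subset Q$ with $j-1\le\tau(R)<j$.

The $P_j$ are increasing orthogonal projections, and $\Pi_j=\Pi_jP_j$. Put $P_0=0$ and $\Pi^Q=(\Pi_1,\dots,\Pi_J)$. We work in the space $\operatorname{ran}P_J$ with the $L^2(Q)$ norm.

Along any chain of cubes within one layer, $\sum\|\gamma_R\|^2\le2$. The dyadic maximal inequality therefore gives $\|\Pi_j\|^2\le8$.

Given $f$ and $j\ge1$, replace $f$ on each cube of $\mathcal F_j$ by the multiple of a test function that has the same mean, and then apply $P_J$. This produces $b$ with
$$P_jb=P_jf,\qquad\|b\|\le B\|f\|,\qquad\sum_{i>j}\|\Pi_ib\|^2\le\|f\|^2.\tag{8}$$

*Optimal extensions.* Fix $0<\lambda\le1$, and introduce the Hilbert norm
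$$\|f\|_*^2=\|f\|^2+\lambda\|\Pi^Qf\|^2.$$
Let $G_jf$ be the element of $f+\ker P_j$ with least $\|\cdot\|_*$ norm. The $G_j$ are nested orthogonal projections for this norm, with $G_0=0$, $G_J=I$ and $\ker G_j=\ker P_j$.

For $i\le j$, the map $\Pi_i$ is constant on $f+\ker P_j$. Comparing $G_jf$ with the function $b$ in (8) gives
$$\|G_jf\|^2+\lambda\sum_{i>j}\|\Pi_iG_jf\|^2\le(B^2+\lambda)\|f\|^2.\tag{9}$$
In particular, $\|G_j\|\le\sqrt{B^2+\lambda}$ in the original norm.

Put $f_j=(G_j-G_{j-1})f$. Then $G_jf_j=f_j$. Also $f_j\in\ker P_{j-1}$, so $\Pi_if_j=0$ for $i<j$. Applying (9) to $f_j$, and using $\|\Pi_j\|^2\le8$, we get $\|f_j\|_*^2\le(B^2+9)\|f_j\|^2$. Thus
$$\lambda\|\Pi^Qf\|^2\le\|f\|_*^2=\sum_j\|f_j\|_*^2\le(B^2+9)\sum_j\|f_j\|^2 .$$
Choose $\lambda$ so that $\alpha(\sqrt{B^2+\lambda})\le\alpha(B)+\varepsilon/2$. Lemma 4 now gives, for every $f$,
$$\|\Pi^Qf\|^2\lesssim J^{2\alpha(B)+2\varepsilon}\|P_Jf\|^2_{L^2(Q)}=J^{2\alpha(B)+2\varepsilon}\big(|\langle f\rangle_Q|^2|Q|+\|h_Q\|_2^2\big),\tag{10}$$
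where $h_Q=1_Q(P_Jf-\langle f\rangle_Q)$.

*Summation.* Starting from $Q_0$, iterate the operation $Q\mapsto\mathcal F_J(Q)$, and call the resulting family $\mathcal S$. Then $\|\Pi f\|^2=\sum_{Q\in\mathcal S}\|\Pi^Qf\|^2$.

By (7), the cubes of $\mathcal F_J(Q)$ cover at most half of $Q$. The maximal inequality therefore gives $\sum_{Q\in\mathcal S}|\langle f\rangle_Q|^2|Q|\le8\|f\|_2^2$. The functions $h_Q$, $Q\in\mathcal S$, are mutually orthogonal and sum to $1_{Q_0}(f-\langle f\rangle_{Q_0})$. Summing (10) proves the upper bound. ∎

### 5.2. The lower bound

We conjugate a triangular matrix by random signs. Devices of this kind are used in the counterexamples for matrix paraproducts in [NPTV] and [Me].

Take $\alpha=\alpha(B)$ and $\Gamma=\Gamma_m$, so that $1/\cos\omega=B$. On $Q_0=[0,1)^n$, read off $\sigma_k\in\{\pm1\}$ and $\chi_k\in\{0,1\}$ from the binary digits of $x_1$ in places $2k-1$ and $2k$. These variables are independent and uniformly distributed. Put $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_m)$.

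For $R\subset Q_0$ with $\ell(R)=4^{-k}$, $1\le k\le m$, define
$$c_R\xi=\chi_k\,(\Gamma\Sigma\xi)_k=\chi_k\sum_{i\le k}a_{k-i}\sigma_i\xi_i .$$
The coefficients of $c_R$ are constant on $R$, and $|c_R|\le\|a\|_{\ell^2}$. Let $\phi_R$ be a fixed smooth bump, rescaled to have compact support in the interior of $R$, with $\langle\phi_R\rangle_R=1$. For these cubes set
$$\Theta_tf(x)=c_0\,\phi_R(x)\,\langle\phi_R\,c_Rf\rangle_R\qquad((x,t)\in U_R),$$
and set $\Theta_tf(x)=0$ elsewhere. If $c_0>0$ is small, independently of $m$, then $\Theta$ has standard kernels and satisfies (H1) and (H2) with $H=L^2$.

For every function $f$ used below, $c_Rf$ is constant on the relevant cubes $R$. Thus $\Theta_tf=c_0\phi_R\,c_Rf$ on $U_R$.

*The norm.* For $f=1_{Q_0}\Sigma\mathbf 1$, we have $\|f\|_2^2=m$ and $c_Rf=\chi_k(\Gamma\mathbf 1)_k$. By Lemma 5,
$$\|\Theta\|^2\gtrsim|\Gamma\mathbf 1|^2/m\gtrsim m^{2\alpha}.$$

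*Test functions.* If $Q$ is disjoint from $Q_0$, or if $\ell(Q)<4^{-m}$, then $\xi1_Q$ is a test function with $\mathcal A_Qb=0$. If $Q\supsetneq Q_0$, extend the test function for $Q_0$ by $\xi$ on $Q\setminus Q_0$. The same reductions apply to matrix test functions, with $I$ in place of $\xi$.

So let $Q\subset Q_0$ with $\ell(Q)\ge4^{-m}$, and let $\sigma_1,\dots,\sigma_j$ be the signs that are constant on $Q$. Only the levels $k\ge j$ occur below $Q$.

The vector $y=\Gamma^{-1}\pi_j\Gamma\Sigma\xi$ is constant on $Q$. It satisfies $\pi_jy=\pi_j\Sigma\xi$ and, by Lemma 5, $|y|\le B|\pi_j\xi|$. Put $\xi'=(I-\pi_j)\xi$ and
$$b=1_Q(\Sigma y+\xi').$$
The signs $\sigma_i$ with $i>j$ have mean zero on $Q$. Hence
$$\langle b\rangle_Q=\xi,\qquad\|b\|_{2,Q}^2=|y|^2+|\xi'|^2\le B^2 .$$
At level $k=j$ we have $c_Rb=c_R\xi$. At levels $k>j$ we have $(\Gamma y)_k=0$, so $c_Rb=c_R\xi'$. By orthogonality of the signs,
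$$\|\mathcal A_Qb\|_{2,Q}^2\lesssim c_0^2\Big(\|a\|_{\ell^2}^2+\sum_{j<i\le k\le m}a_{k-i}^2|\xi_i|^2\Big)\le2c_0^2\|a\|_{\ell^2}^2 .$$
For small $c_0$ the testing condition holds with $T=1$. Thus $\mathsf C(m,B)\gtrsim m^\alpha$.

*Matrix test functions.* Put
$$b_Q=1_Q\,\Sigma\Gamma^{-1}\big[\pi_j\Gamma+(I-\pi_j)\operatorname{diag}(2-2\chi_i)\big]\Sigma .$$
By Lemma 5, $\|b_Q(x)\|_{\rm op}\le B+3$. On $Q$, the first $j$ rows of $b_Q$ are those of $I$. In a row $k>j$, the diagonal entry is $2-2\chi_k$, and every other entry is $\sigma_k$ times a variable independent of $\sigma_k$. Hence $\langle b_Q\rangle_Q=I$.

Finally, $c_Rb_Q=c_R$ at level $j$. At levels $k>j$ we have $c_Rb_Q=0$, because $\chi_k(2-2\chi_k)=0$. So $V_Qb_Q\le1$ for small $c_0$, where the row vector $\Theta_tb_Q$ is measured in the Euclidean norm. ∎

## 6. Proof of Theorem C

Write $L=-\operatorname{div}A\nabla$ and $\mathsf R_t=(I+t^2L)^{-1}$. The operator $L$ is injective and maximal accretive, so $\|\mathsf R_t\|\le1$. The domain of $\sqrt L$ is $H^1$ [AHMT].

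We use McIntosh's quadratic estimate [Mc2]: for every injective maximal accretive operator $L$ on a Hilbert space,
$$\|\sqrt Lu\|^2\approx\int_0^\infty\|tL\mathsf R_tu\|^2\,\frac{dt}t\qquad(u\in D(\sqrt L)).\tag{11}$$
The constants are absolute, since this class of operators is closed under direct sums.

### 6.1. The upper bound

Let $A\in\mathfrak A_\kappa$, with $\kappa\ge1$ arbitrary. Put $\Theta_tF=-t\mathsf R_t\operatorname{div}(AF)$, with $m=nN$ and $\mathcal K=\mathbb C^N$. Let $H$ be the closure of $\{\nabla u:u\in H^1\}$. For $u\in H^1$,
$$\Theta_t\nabla u=tL\mathsf R_tu=(u-\mathsf R_tu)/t.$$
We check the hypotheses of Theorem A(a) as in [AHLMT], with constants depending only on $n$ and $\kappa$.

*Conditions (H1) and (H2).* The function $w=\Theta_tF$ solves $w+t^2Lw=-t\operatorname{div}(AF)$. Test this equation against $e^{2\phi}w$, where $\phi$ is a bounded real scalar function with $|\nabla\phi|\le c/t$. For small $c=c(\kappa)$, ellipticity and Cauchy–Schwarz give
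$$\|e^\phi\Theta_tF\|_2+t\|e^\phi\nabla\Theta_tF\|_2\le C(\kappa)\|e^\phi F\|_2.\tag{12}$$
Taking truncations of $\phi=-c\operatorname{dist}(\cdot,R)/t$ yields (H1) with $r=2$ and $\beta=1$, up to a constant factor. Condition (H2), up to a constant factor, follows from
$$\|\Theta_t\Delta_s\nabla u\|_2\le\frac2t\|\Delta_su\|_2\lesssim\frac st\|\nabla u\|_2 .$$

*Test functions.* Regard $\xi\in\mathbb C^{nN}$ as an $N\times n$ matrix, and let $x_Q$ be the centre of $Q$. Let $\varphi$ be $\xi(x-x_Q)$ times a standard scalar cutoff that equals $1$ on $Q$ and is supported in $2Q$. Then $\nabla\varphi=\xi$ on $Q$, and $\|\nabla\varphi\|_2\lesssim|\xi||Q|^{1/2}$.

For small $\delta>0$, put $\tau=\delta^3\ell(Q)$ and
$$w=\varphi-\mathsf R_\tau\varphi=\tau\Theta_\tau\nabla\varphi,\qquad b_\xi=\nabla\mathsf R_\tau\varphi=\nabla\varphi-\nabla w .$$
By (12), $\|w\|_2+\tau\|\nabla w\|_2\lesssim\tau|\xi||Q|^{1/2}$. In particular, $\|b_\xi\|_2\lesssim|\xi||Q|^{1/2}$.

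Choose a smooth $\eta$ supported in the interior of $Q$, with $0\le\eta\le1$, $\eta=1$ on $(1-\delta^2)Q$ and $|\nabla\eta|\lesssim\delta^{-2}/\ell(Q)$. Integration by parts gives
$$\Big|\int_Q\nabla w\Big|\le\int|w||\nabla\eta|+\int_Q(1-\eta)|\nabla w|\lesssim\delta|\xi||Q| .$$
Fix $\delta=\delta(n,\kappa)$ so that the linear map $\xi\mapsto\langle b_\xi\rangle_Q$ is within $1/2$ of the identity. Its inverse then has norm at most $2$.

Also $\Theta_tb_\xi=t\tau^{-2}\mathsf R_tw$, so $\|\mathcal A_Qb_\xi\|_{2,Q}\lesssim|\xi|$. Composing with the inverse map produces the required test functions. Theorem A(a) now gives
$$\Big(\int_0^\infty\|tL\mathsf R_tu\|_2^2\,\frac{dt}t\Big)^{1/2}\le c(n,\kappa)\,N^{1/2}\|\nabla u\|_2.\tag{13}$$

*Interpolation.* Fix $u\in H^1$ with $\|\nabla u\|_2=1$, and fix $k>1$. Define
$$F(A)=\big((u-\mathsf R_tu)/t\big)_{1/k<t<k}\in L^2(dt/t;L^2).$$
This map is holomorphic in $A$. Indeed, $I+t^2L:H^1\to H^{-1}$ is affine in $A$, and its inverse is bounded locally uniformly in $A$ and uniformly for $1/k<t<k$.

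For self-adjoint $A$, the spectral theorem gives $\|F(A)\|^2\le\frac12\langle A\nabla u,\nabla u\rangle\le\kappa/2$. Together with (13), this verifies the hypotheses of Lemma 3 with $J=N$, uniformly in $k$. Letting $k\to\infty$ and using (11), we obtain $\mathsf K(N)\lesssim N^{\omega/\pi+\varepsilon}$. ∎

### 6.2. The lower bound

We use a lacunary diagonal matrix, as in McIntosh's counterexample to the abstract square root problem [Mc1].

Let $X=(\Gamma^*)^{-1}\Gamma$ be the matrix of Lemma 5, with $\alpha=\omega/\pi$. For $\rho>2$, let $D=\operatorname{diag}(\rho,\rho^2,\dots,\rho^N)$, and consider
$$L=-\partial_1\,e^{ix_1D}Xe^{-ix_1D}\,\partial_1-\sum_{j=2}^n\partial_j^2 .$$
By Lemma 5, its coefficients lie in $\mathfrak A_\kappa$ and have angle $\omega$.

Under the unitary substitution $u=e^{ix_1D}v$, the operator $L$ becomes the Fourier multiplier with symbol
$$(\zeta_1+D)X(\zeta_1+D)+\zeta_2^2+\dots+\zeta_n^2,$$
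and $\partial_1$ becomes the multiplier $i(\zeta_1+D)$. Let $v$ be $D^{-1}\mathbf 1$ times a scalar function of $L^2$ norm one whose Fourier support shrinks to the origin. Apply (11) and the definition of $\mathsf K(N)$, and pass to the limit on compact intervals of $t$. This gives
$$\int_0^\infty|y(t)|^2\frac{dt}t\lesssim\mathsf K(N)^2N,\qquad y(t)=(I+t^2DXD)^{-1}\,tDX\mathbf 1 .\tag{14}$$

Put $w=tDy(t)$. Then
$$(tD)^{-2}w=X(\mathbf 1-w),\qquad\text{that is,}\qquad\Gamma^*(tD)^{-2}w=\Gamma\mathbf 1-\Gamma w.\tag{15}$$
Pairing the first equation with $w$ and taking real parts gives $|w|\le\kappa^2\sqrt N$. Hence both $w$ and $(tD)^{-2}w$ are bounded uniformly in $t$ and $\rho$.

Fix $1\le k\le N$ and $s\in[1,2]$. Put $t=s\rho^{-k}$ and let $\rho\to\infty$. The $i$th diagonal entry of $tD$ is $s\rho^{i-k}$. The two uniform bounds therefore imply
$$w_i\to0\quad(i<k),\qquad\big((tD)^{-2}w\big)_i\to0\quad(i>k).$$
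Since $\Gamma$ is lower triangular with unit diagonal, row $k$ of the second equation in (15) becomes
$$s^{-2}w_k=(\Gamma\mathbf 1)_k-w_k+o(1).$$
Consequently
$$y_k(s\rho^{-k})=\frac{w_k}s\longrightarrow\frac s{1+s^2}(\Gamma\mathbf 1)_k .$$

The intervals $[\rho^{-k},2\rho^{-k}]$ are disjoint. Fatou's lemma and (14) give $|\Gamma\mathbf 1|^2\lesssim\mathsf K(N)^2N$. By Lemma 5, $\mathsf K(N)\gtrsim N^{\omega/\pi}$. ∎
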